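\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{Connectivity of multicurves is P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a fixed closed orientable surface of genus at least two it is $\cP$-complete to decide, from Dehn--Thurston coordinates, whether a multicurve is connected, and whether two multicurves are disjoint. On the torus these questions ask whether two integers are coprime, and whether a determinant vanishes.
\end{abstract}

\maketitle

Let $\Sigma$ be a closed orientable surface of genus at least $2$, or a sphere with six punctures. A multicurve on $\Sigma$ (a disjoint union of essential simple closed curves, some of which may be parallel) is described up to isotopy by a fixed number of integers, its Dehn--Thurston coordinates. Suppose that these are given in binary, and consider two questions:
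\begin{enumerate}
\item[(C)] Is a given multicurve connected?
\item[(D)] Is the geometric intersection number of two given multicurves zero?
\end{enumerate}
We prove that \emph{for each fixed $\Sigma$, both questions are $\cP$-complete} (Theorem \ref{main}). This means that they can be answered in polynomial time, and that every problem solvable in polynomial time reduces to either of them in logarithmic space. In particular, neither lies in the class $\NC$ of problems with fast parallel algorithms, unless $\NC=\cP$.

The heart of the matter concerns permutations. Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be positive integers with sum $N$. Cut $\{0,\dots,N-1\}$ into consecutive blocks of these lengths, and reassemble the blocks in the opposite order. Call the resulting interval exchange $\sigma_\lambda$, and let $Z(\lambda)$ be its number of cycles. It is well known that
\begin{equation}\label{gcd}
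Z(\lambda_1,\lambda_2)=\gcd(\lambda_1,\lambda_2),\qquad
Z(\lambda_1,\lambda_2,\lambda_3)=\gcd(\lambda_1+\lambda_2,\lambda_2+\lambda_3).
\end{equation}
We show that deciding whether $Z(\lambda_1,\dots,\lambda_5)=1$ is $\cP$-complete.

These results bear on two lines of earlier work. The first is the search for formulas. On the torus the multicurve $(p,q)$ has $\gcd(p,q)$ components. Haas and Susskind \cite{HS} found similar expressions for several families in genus $2$, and Penner \cite{Pen} posed the problem of finding a tractable expression in general. The number $Z(\lambda)$ also counts the components of a bi-rainbow meander, and by Dergachev and Kirillov \cite{DK} it is one more than the index of the parabolic subalgebra of $\mathfrak{sl}_N$ with blocks $\lambda$. In these settings an extension of (\ref{gcd}) was sought in \cite{FC,CMW}. Karnauhova and Liebscher \cite{KL} showed that for $k\ge4$ the function $Z$ is not the gcd of two homogeneous polynomials, which leaves more complicated formulas open. Our theorem applies to every fixed expression built from integer arithmetic, integer parts, case distinctions and gcds. If such an expression computed $Z$ for $k=5$, then every problem in $\cP$ could be solved in logarithmic space with the help of a bounded number of gcd computations.

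The second line is algorithmic. Components can be counted in polynomial time by the work of Agol, Hass and Thurston \cite{AHT} and of Schaefer, Sedgwick and \v{S}tefankovi\v{c} \cite{SSS1}; see also \cite{EN,Epp}. The same is true of intersection numbers \cite{SSS2,Lac}, for which Bell and Schleimer \cite{BS} have a quasi-linear algorithm modelled on the fast computation of the gcd. Thus sequential running time does little to distinguish higher genus from Euclid's algorithm. Whether the gcd is in $\NC$, or is $\cP$-complete, is an old open problem \cite{GHR}, and we settle its counterpart in every genus above one. The closest hardness results we know are those of Karloff and Ruzzo \cite{KR} on iterated remainders, and of Lifshits and Lohrey \cite{LL} on compressed words. There the input is an arbitrarily long list of moduli or of substitution rules. Here a whole computation has to be stored in five integers.

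The paper is arranged as follows. Section \ref{background} recalls what we need about algorithms and coordinates. Section \ref{shears} shows how a product of shears in $GL_2(\Z)$ can be made to carry out a list of translations. In Section \ref{four} these translations move a marked point on a surface of genus $2$, which gives a hard problem about four intervals. In Section \ref{five} they move a branch point, which gives the theorem on five intervals. Questions (C) and (D) are treated in Section \ref{genus}.

\smallskip
\noindent{\bf Notation.} Integers are written in binary. \emph{Computable} always means computable in logarithmic space, a property preserved by composition. For real numbers, $u\equiv u'\pmod\omega$ means $u-u'\in\omega\Z$.

\section{Background}\label{background}

\begin{theorem}\label{inP}
Questions {\rm(C)} and {\rm(D)} can be answered in polynomial time. In polynomial time one can also find $Z(\lambda)$, and decide whether two given points lie in the same cycle of $\sigma_\lambda$.
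\end{theorem}

\begin{proof}
For (D) see \cite{BS,Lac}. The rest follows from the orbit counting algorithm of \cite{AHT}.
\end{proof}

\begin{theorem}\label{PL}
For a fixed train track on $\Sigma$, the Dehn--Thurston coordinates of a carried multicurve are computable from its weights.
\end{theorem}

\begin{proof}
The change of coordinates is piecewise linear, with finitely many pieces and rational coefficients \cite{PH}.
\end{proof}

\begin{theorem}\label{arith}
The following are computable: sums and products of lists of integers, integer parts of quotients, products of lists of $2\times2$ integer matrices, and the inverse of an odd integer $k$ modulo a given power $2^d$.
\end{theorem}

\begin{proof}
For sums, products and quotients see \cite{CDL,HAB}. It is also shown there that an integer is computable from its residues modulo sufficiently many small primes. This handles matrices, since they can be multiplied one at a time modulo a prime with logarithmically many digits. The inverse of $k$ is $\sum_{0\le i<d}(1-k)^i$.
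\end{proof}

A \emph{program} is a list of instructions acting on a pair of integers $(x,y)$, initially $(0,0)$. There are two kinds of instruction. The \emph{swap} exchanges $x$ and $y$. The instruction $\add(w,m)$ adds $m$ to $x$ if $y\ge w$, and otherwise does nothing. A program is \emph{bounded by} $R$ if all its thresholds $w$, and all values taken by $x$ and $y$, lie in $[0,R]$.

\begin{theorem}\label{program}
It is $\cP$-hard to find the final value of $x$, given an integer $R\ge1$ and a program which is bounded by $R$ and ends with $x\in\{0,1\}$.
\end{theorem}

\begin{proof}
We store a circuit in the digits of $x$, in the manner of \cite{KR}, and keep a history in $y$, in the manner of \cite{Ben}. Consider a circuit with gates $1,\dots,n$. Each gate has at most two inputs, which are distinct earlier gates, and is true exactly when none of its inputs is true. Evaluating gate $n$ is $\cP$-complete \cite{GHR}.

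Put $u_j=4^{n+1-j}$. For $j<n$ let $s_j$ be the sum of $u_k$ over the gates $k$ which have $j$ as an input, and let $s_n=1$. For $j=1,\dots,n$ perform the operation ``if $x\ge w$, add $m$ to $x$'' with
\[
(w,m)=(2u_j,-u_j),\quad(0,s_j),\quad(u_j,-u_j-s_j)
\]
in turn. By induction, before stage $j$ we have $x=\sum_{k\ge j}c_ku_k$, where $c_k\le2$ counts the true inputs of $k$ among the gates before $j$. Indeed, the terms with $k>j$ add up to less than $u_j$, even after $s_j$ is added. So stage $j$ removes the term $c_ju_j$, and leaves $s_j$ added exactly when $c_j=0$. At the end, $x$ is the value of gate $n$.

Number these operations $i=0,\dots,3n-1$, and replace the $i$th by
\[
\text{swap},\quad\add(w,2^i),\quad\text{swap},\quad\add(2^i,m).
\]
Since $y<2^i$ beforehand, the effect on $x$ is the same. The program is computable from the circuit, and is bounded by $2^{3n+2}$.
\end{proof}

\section{Shears}\label{shears}

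We first fix parameters for the rest of the paper. Put
\begin{gather*}
b=3M+2,\qquad e=2M+1,\qquad a=b+e,\\
W_0=abe,\qquad W_1=(2b+e)(3b+2e)(5b+3e),\qquad W=W_0W_1.
\end{gather*}
Note that $5b-3a=1$. As polynomials in $M$, the products $W_0$ and $W_1$ have no common root. Hence there are fixed $U_0,U_1\in\Z[M]$ and a fixed integer $K\ge1$ with
\begin{equation}\label{bezout}
U_0W_0+U_1W_1=K.
\end{equation}
Take a program as in Theorem \ref{program}, and multiply $R$ and every $w$ and $m$ by $K$. The program now ends with $x=K$, in which case we say that it \emph{accepts}, or with $x=0$. Set $M=2R+1$. Then $b$ is odd and $W$ is even.

In coordinates $(s,t)$ on $\R^2$, let
\[
T_q(s,t)=(s+qt,t),\qquad S(s,t)=(t,s).
\]
We will rewrite the program as a \emph{word} in symbols $\sS$, $\sH(\mu)$ and $\sV(\mu)$, with $\mu\in\Z$. The last two stand for horizontal and vertical translation by $\mu$. The next lemma replaces translations by shears. Its point is that, for $q\in W\Z$, the displacement $qt$ modulo $W$ depends only on the fractional part of $t$. We can keep track of fractional parts without running the program.

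\begin{lemma}\label{compile}
Given a word of length $\ell$ beginning with $\sV(0),\sH(0)$, one can compute a positive integer $D$, points $z_j=(\xi_j,\eta_j)\in(0,\frac12)^2$ with $z_0=(\frac1D,\frac1D)$, and matrices $G_1,\dots,G_\ell$ with the following properties.
\begin{enumerate}
\item If the $j$th symbol is $\sS$, then $G_j=S$ and $z_j=Sz_{j-1}$.
\item If it is $\sH(\mu)$, then $G_j=T_q$ with $q\in W\Z$, and
\[
\eta_j=\eta_{j-1},\qquad q\eta_j\equiv\mu+\xi_j-\xi_{j-1}\pmod W.
\]
\item If it is $\sV(\mu)$, then the same holds with $G_j=ST_qS$ and with $\xi,\eta$ exchanged.
\item The first row $(A,B)$ of $G=G_\ell\cdots G_1$ satisfies $AB<0$ and $|A|\ge DW|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the least power of $2$ exceeding $2(\ell W+1)$. For a symbol $\sH(\mu)$ put
\[
\nu=\lceil\mu D/W\rceil,\qquad \delta=\nu W/D-\mu,\qquad \xi_j=\xi_{j-1}+\delta,
\]
and treat $\sV(\mu)$ symmetrically. Then $0\le\delta<W/D$, and $D\delta$ is even. So all the $z_j$ lie in $(0,\frac12)^2$, and $D\xi_j$ and $D\eta_j$ are odd. Each $\delta$ depends only on its own symbol, and it contributes to $\xi_j$ or to $\eta_j$ according to the parity of the number of intervening symbols $\sS$. Hence the $z_j$ are computable. For $\sH(\mu)$ take $q=Wq'$, where $q'\cdot D\eta_j\equiv\nu\pmod D$. Then $q\eta_j\equiv\mu+\delta\pmod W$. The choice for $\sV(\mu)$ is symmetric. This gives (1)--(3).

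For the first two symbols we are free to use any $q_1,q_2\in DW\Z$ instead. Let $(A',B')\ne(0,0)$ be the first row of $G_\ell\cdots G_3$. Then $B=B'+q_2A'$ and $A=A'+q_1B$. Choose $q_2\in\{0,DW\}$ so that $B\ne0$, and take $q_1=-DW(|A'|+1)$. This gives (4). All of this is computable by Theorem \ref{arith}.
\end{proof}

Observe that $Gz_0-z_\ell\in\Z^2$. We write
\[
\varphi(s,t)=|A|s-|B|t,
\]
which is the first coordinate of $G(s,t)$, up to sign. Our multicurves will be the sets $\{\varphi\in\frac12+\Z\}$. They give interval exchanges in the usual way.

\begin{lemma}\label{polygon}
Let a polygon be bounded by two chains issuing from one vertex, with side vectors $f_1,\dots,f_k$ and $f_k,\dots,f_1$, and let corresponding sides be glued by translations in $\Z^2$. Suppose that $\varphi(f_i)\ge1$ for all $i$, and that $\varphi\notin\frac12+\Z$ at the vertices. Let $\lambda_i$ be the number of points on the side $f_i$ at which $\varphi\in\frac12+\Z$. Then the components of $\{\varphi\in\frac12+\Z\}$ in the glued surface correspond to the cycles of $\sigma_\lambda$.
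\end{lemma}

\begin{proof}
In the polygon this set consists of $N=\sum\lambda_i$ segments joining one chain to the other. Number them from $0$ to $N-1$ by increasing $\varphi$. The end of segment $j$ on the first chain is glued to the end of segment $\sigma_\lambda(j)$ on the second.
\end{proof}

\section{Four intervals}\label{four}

The method is easiest to see when the object being moved is a point.

\begin{theorem}\label{fourthm}
Given $\lambda=(\lambda_1,\dots,\lambda_4)$ and $i$, it is $\cP$-complete to decide whether $i$ and $N-1-i$ lie in the same cycle of $\sigma_\lambda$.
\end{theorem}

\begin{proof}
Let $L$ be the union of the square $[0,b]^2$ with the arms $[b,a]\times[0,b]$ and $[0,b]\times[b,a]$, with opposite sides glued. Let $\pi\colon L\to\R^2/\Z^2$ be the projection. The horizontal circle at height $t$ has length $a$ for $0<t<b$, and length $b$ for $b<t<a$. For $q\in W\Z$, rotate this circle through the distance $qt$. This is the identity at heights $0$, $b$ and $a$, so it defines a homeomorphism of $L$ covering $T_q$. The reflection $S$ also acts on $L$. All these maps commute with the involution $\iota$ which gives the square and each arm a half-turn about its centre. A word therefore yields, through Lemma \ref{compile}, a homeomorphism $F$ of $L$ with $\pi F=G\pi$ and $F\iota=\iota F$.

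Follow the point $z_0\in L$. After $j$ symbols it is at $(x,y)+z_j$ for some integers $x,y$. By Lemma \ref{compile}, the symbol $\sH(\mu)$ adds $\mu$ to $x$ modulo the length of the horizontal circle, $\sV(\mu)$ acts likewise on $y$, and $\sS$ exchanges $x$ and $y$. Form a word by starting with $\sV(0),\sH(0)$, and then writing $\sS$ for each swap and
\[
\sV(b-w),\quad\sH(-3am),\quad\sV(w-b)
\]
for each $\add(w,m)$. Since $x,y,w\in[0,R]$ and $R<e<b$, the first of these three symbols puts the point in the upper arm if $y\ge w$, and in the square otherwise. Since $-3am$ is congruent to $m$ modulo $b$ and to $0$ modulo $a$, the three together carry out the instruction. End the word with $\sH(\frac{b-1}2-K)$. Then $F(z_0)$ lies in the vertical annulus $x'<s<x'+1$, where $x'=\frac{b-1}2$ if the program accepts, and $x'=\frac{b-1}2-K\ge0$ if it does not. So this annulus is preserved by $\iota$ exactly when the program accepts. The same is true of its preimage under $F$, which is the component of $\{\varphi\notin\Z\}$ containing $z_0$.

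Cut each arm along a diagonal, and move its outer half to the opposite side of the square. This presents $L$ as an octagon with central symmetry $\iota$, one of whose chains has vertices
\[
(-e,b),\quad(0,0),\quad(0,-e),\quad(b,0),\quad(a,0).
\]
Lemma \ref{polygon} applies, by part (4) of Lemma \ref{compile}, and gives computable lengths $\lambda$. The core of the annulus containing $z_0$ contains the segment numbered $i=\lfloor\varphi(z_0)\rfloor-\varphi(-e,b)$, and $\iota$ takes this segment to segment $N-1-i$. Hence these two lie in one cycle exactly when the program accepts. Theorems \ref{inP} and \ref{program} finish the proof.
\end{proof}

\section{Five intervals}\label{five}

A marked point has no influence on the number of components, so we now move a branch point instead. By a \emph{cover} we mean a finite branched covering $\pi\colon X\to\R^2/\Z^2$. We write $X\cong X'$ if there is a homeomorphism respecting the projections. For $G\in GL_2(\Z)$, the cover $G\cdot X$ is the same surface with projection $G\pi$. A \emph{horizontal leaf} is a component of the preimage of a horizontal circle which avoids the branch points, and its \emph{length} is its degree over that circle. Vertical leaves are defined similarly.

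Shearing a cover, and sliding a branch point horizontally, both act by twisting the horizontal cylinders. This is familiar in the theory of translation surfaces (compare \cite{SW,Dur}), and we use it in the following form.

\begin{lemma}\label{slide}
Let $y\notin\Z$, and let $(X_r,\pi_r)$, for $r$ between $0$ and $c$, be a continuous family of covers branched over $0$ and $(x+r,y)$. Suppose that the lengths of the horizontal leaves of $X_0$ divide an integer $\omega$. If $q\equiv0$ and $qy\equiv c\pmod\omega$, then $T_q\cdot X_0\cong X_c$. The same holds with the coordinates exchanged.
\end{lemma}

\begin{proof}
Choose a continuous $\psi\colon\R/\Z\to\R$ with $\psi(0)=0$ and $\psi(y)=1$, and put $h_r(s,t)=(s+r\psi(t),t)$. The covers $h_r^{-1}\pi_r$ have fixed branch points, and hence constant monodromy. So $X_c\cong(X_0,h_c\pi_0)$.

The map $h_c^{-1}T_q$ rotates the horizontal circle at height $t\in[0,1]$ through $\theta(t)=qt-c\psi(t)$. At the heights of the branch points, $\theta(t)\in\omega\Z$. The part of $X_0$ lying over the remaining heights is a union of open cylinders whose circumferences divide $\omega$. Rotate each leaf of these cylinders through the distance $\theta(t)$. This extends by the identity to a homeomorphism $F$ of $X_0$ with $h_c\pi_0F=T_q\pi_0$.
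\end{proof}

Our covers are connected sums, in the sense of McMullen \cite{McM}, of the tori
\[
E_1=\R^2/(a\Z\times b\Z),\qquad E_2=\R^2/(b\Z\times e\Z).
\]
Let $v=(x,y)$, where either $0<|y|<e$, or $y=0$ and $0<x<b$. The segment from $0$ to $v$ embeds in both tori. Slit them along it, and glue each side of one slit to the opposite side of the other. For $v\notin\Z^2$ the result $X(v)$ is a cover branched over $0$ and $v$, and it depends continuously on $v$.

Conditional instructions will come from the following discontinuous symmetry.

\begin{lemma}\label{flip}
If $0<x<e$ and $0<|y|<e$, then
\[
S\cdot X(b+x,y)\cong X(y+b\sgn y,\,x).
\]
\end{lemma}

\begin{proof}
First let $y>0$. Put $z=(x,y)$ and $v=(b,0)+z$. Let $\Pi_0$ be the convex hexagon with vertices
\[
(0,0),\quad(b,0),\quad(b,0)+z,\quad(b,b)+z,\quad(0,b)+z,\quad(0,b).
\]
Let $\Pi_1$ be the parallelogram joining its right side to $\{a\}\times[0,b]$, and let $\Pi_2$ be the parallelogram joining its top side to $[0,b]\times\{a\}$. In $\Pi(z)=\Pi_0\cup\Pi_1\cup\Pi_2$, glue the right side of $\Pi_1$ to the left side of $\Pi_0$, glue the top of $\Pi_2$ to the bottom of $\Pi_0$, and glue the two slanted sides of each $\Pi_i$ to each other. All these gluings are integer translations.

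Cut $\Pi_0$ along the two diagonals with vector $v$ which start at $(0,0)$ and $(0,b)$. The part between them, together with $\Pi_1$, is a hexagon whose opposite sides differ by $(0,b)$, $(0,b)$ and $(a,0)$ when paired by direction. This is $E_1$ slit along $v$. The upper triangle, $\Pi_2$, and the lower triangle translated by $(0,a)$ form a hexagon whose parallel sides differ by $(0,e)$, $(b,0)$ and $(b,e)$. This is $E_2$ slit along $v$. The two diagonals join the slits crosswise. Thus the glued polygon $\Pi(z)$ is $X(b+x,y)$. Since $S$ takes $\Pi(x,y)$ to $\Pi(y,x)$ and respects the gluings, the lemma holds for $y>0$.

Now let $y<0$, and let $J_1,J_2$ change the signs of the first and second coordinates. We have $J_i\cdot X(v)\cong X(J_iv)$ and $SJ_2=J_1S$. Therefore
\[
S\cdot X(b+x,y)\cong J_1S\cdot X(b+x,-y)\cong J_1\cdot X(b-y,x)\cong X(y-b,x).\qedhere
\]
\end{proof}

\begin{lemma}\label{leaves}
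Let $0<|y|<e$.
\begin{enumerate}
\item The lengths of the horizontal leaves of $X(x,y)$ divide $W$.
\item If the slit crosses a vertical circle of $\R^2/\Z^2$, which avoids the branch points, $n\le a+b-1$ times, then there are $a+b-n$ leaves over that circle.
\item The lengths of the vertical leaves divide $W_0$ if $0<x<b$, and divide $W_1$ if $2b<x<2b+M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A horizontal circle of $E_1$ or $E_2$ meets the slit at most once. So the horizontal lengths are among $a$, $b$ and $a+b=2b+e$, which proves (1).

A vertical circle lifts to $a$ circles of length $b$ in $E_1$, and to $b$ circles of length $e$ in $E_2$. Regard these as the vertices of a bipartite graph on $\Z/a\sqcup\Z/b$. The crossings with the slit give edges $j=0,\dots,n-1$, where edge $j$ joins $j\bmod a$ to $j\bmod b$.

For $n=a+b-1$ this graph is a tree, by the argument of Fine and Wilf \cite{FW}. Indeed, adding $a$ modulo $a+b$ permutes $\{0,\dots,a+b-1\}$ cyclically, in steps of $+a$ or $-b$. Deleting $a+b-1$ leaves a list of all the edges in which neighbours share a vertex. The graph is thus connected, and has $a+b$ vertices and $a+b-1$ edges. So for $n\le a+b-1$ it is a forest. Reconnecting the strands at one crossing after another then always merges two different closed curves. The leaves correspond to the trees of the forest, which proves (2). A tree with $k$ vertices in $\Z/a$ and $l$ in $\Z/b$ gives a leaf of length $kb+le$.

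If $0<x<b$, then $n\le b$ and the edges are disjoint. The lengths are among $b$, $e$ and $a$.

If $2b<x<2b+M$, then $n=2b+r$ with $0\le r\le M$. Note that $r<b-e$ and $b-e+r\le e$. A vertex $j\in\{0,\dots,b-1\}$ of $\Z/b$ has degree $3$ if $j<r$, and degree $2$ otherwise. The vertices of $\Z/a$ have degree $1$ or $2$. Those of degree $2$ link $j$ to $j+e\bmod b$, for $0\le j<n-a=b-e+r$. Hence each tree meets $\Z/b$ in one of the sets
\begin{align*}
&\{j\} &&(b-e+r\le j<e),\\
&\{j,\ j+e\} &&(r\le j<b-e),\\
&\{j+b-e,\ j,\ j+e\} &&(0\le j<r).
\end{align*}
These trees have $2$, $4$ and $7$ edges, and so $2$, $3$ and $5$ vertices in $\Z/a$. The lengths are $2b+e$, $3b+2e$ and $5b+3e$.
\end{proof}

We can now run the program. Given a word, apply Lemma \ref{compile}, and put $Y=X((b,0)+z_0)$. We say that after $j$ symbols we are in \emph{state} $(x,y)\in\Z^2$, where $-e\le y<e$, if
\[
G_j\cdots G_1\cdot Y\cong X((x,y)+z_j).
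\]
The initial state is $(b,0)$. The symbols obey four rules.
\begin{enumerate}
\item[(R1)] $\sH(m)$ takes $(x,y)$ to $(x+m,y)$.
\item[(R2)] $\sV(\mu)$ takes $(x,y)$ to $(x,y+m)$ if $0\le x<b$, $\mu\equiv m\pmod{W_0}$, and $-e\le y+m<e$.
\item[(R3)] $\sV(\mu)$ takes $(x,y)$ to $(x,y+m)$ if $2b\le x<2b+M$, $\mu\equiv m\pmod{W_1}$, and both $y$ and $y+m$ lie in $[0,e)$.
\item[(R4)] For $0\le x<e$, the symbol $\sS$ interchanges the states $(b+x,y)$ and $(y\pm b,x)$. The sign is $+$ if $y\ge0$, and $-$ if $y<0$.
\end{enumerate}
To obtain (R1), apply Lemma \ref{slide} with $\omega=W$ and $c=m+\xi_j-\xi_{j-1}$. Its hypotheses hold by Lemma \ref{leaves}, and because $q(y+\eta_j)\equiv q\eta_j\equiv c\pmod W$. Rules (R2) and (R3) follow in the same way, with $\omega=W_0$ and $\omega=W_1$. In each case the stated inequalities keep the sliding branch point in the region where $X(v)$ is defined. Rule (R4) is Lemma \ref{flip}, together with $S^2=1$.

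The word begins with $\sV(0),\sH(0)$. These leave the initial state unchanged. (For $\sV(0)$, whose matrix is $ST_qS$, use (R4), (R1) and (R4).) We represent the registers $(x,y)\in[0,R]^2$ by the state $(b+x,y)$. By (R4), a swap is carried out by $\sS$.

For the instruction $\add(w,m)$, we first write
\begin{equation}\label{prepare}
\sH(-b),\quad\sV(-w),\quad\sH(b),\quad\sS,\quad\sH(b+R).
\end{equation}
The first three symbols lead to the state $(b+x,y-w)$. The last two then lead to
\[
(R+y-w,\ x)\quad\text{if }y<w,\qquad (2b+R+y-w,\ x)\quad\text{if }y\ge w.
\]
Since $M=2R+1$, rule (R2) applies in the first case, and (R3) in the second. Next write $\sV(\mu)$, where $\mu=(m/K)U_0W_0$. By (\ref{bezout}), this integer is congruent to $0$ modulo $W_0$ and to $m$ modulo $W_1$. So $x$ is replaced by $x+m$ when $y\ge w$, and is unchanged otherwise. Finally, undo (\ref{prepare}) by writing
\[
\sH(-b-R),\quad\sS,\quad\sH(-b),\quad\sV(w),\quad\sH(b).
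\]
The rules apply because the new value of $x$ is again in $[0,R]$. We arrive at the state representing the new registers.

End the word with $\sH(a-1-K)$. The word is computable from the program. The first coordinate $n$ of the final state is $a+b-1$ if the program accepts, and $a+b-1-K$ if it does not. Since $0<\xi_\ell<\frac12$, the final slit crosses the circle $s=\frac12$ exactly $n$ times. The preimage of this circle in $G\cdot Y$ is the set $\{\varphi\in\frac12+\Z\}$ in $Y$. By Lemma \ref{leaves}, this set has one component if the program accepts, and $K+1$ components otherwise.

It remains to read off five integers. Put $\varepsilon=1/D$, and present $Y$ by the polygon $\Pi(z_0)$ from the proof of Lemma \ref{flip}. Cut $\Pi_1$ along its diagonal through $(a,0)$, and translate the outer half by $(-a,0)$. Cut $\Pi_2$ along its diagonal through $(b,a)$, and translate the outer half by $(0,-a)$. We obtain a centrally symmetric decagon with opposite sides glued, one of whose chains has vertices
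\[
(\varepsilon-e,b+\varepsilon),\quad(0,0),\quad(\varepsilon,\varepsilon-e),\quad(b,0),\quad(b+\varepsilon,\varepsilon),\quad(a,0).
\]
Each side $f_i$ of this chain has first coordinate at least $\varepsilon$, and second coordinate at most $a$ in absolute value. So $\varphi(f_i)\ge(W-a)|B|\ge1$. At the vertices, $\varphi$ is congruent to $0$ or $\pm\xi_\ell$ modulo $1$. Lemma \ref{polygon} therefore gives computable $\lambda_1,\dots,\lambda_5$, with $Z(\lambda)=1$ exactly when the program accepts. In view of Theorems \ref{inP} and \ref{program}, we have proved:

\begin{theorem}\label{fivethm}
Given five positive integers $\lambda_1,\dots,\lambda_5$, it is $\cP$-complete to decide whether $Z(\lambda)=1$.
\end{theorem}

\section{Arbitrary genus}\label{genus}

We now place these permutations on a fixed surface. By Theorem \ref{PL}, it is enough to produce weights on a fixed train track.

The multicurves of Section \ref{five} are carried by one track on the surface of genus $2$. It has a single switch inside the decagon, and one branch, of weight $\lambda_i$, through each pair of sides. Attaching handles in a complementary region gives a track in any higher genus. So (C) is $\cP$-hard on all the closed surfaces in question.

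For the sphere we use bi-rainbow meanders \cite{DK,KL}. Write $\sigma_\lambda=\rho\beta$, where $\beta$ reverses each of the $k$ blocks and $\rho(j)=N-1-j$. Place $0,\dots,N-1$ on a line in the plane, which we complete to a sphere. Join $j$ to $\beta(j)$ by a semicircle above the line, and to $\rho(j)$ by a semicircle below it. This gives $k+1$ families of concentric semicircles. Put a puncture at the centre of each family, displaced slightly into its half-plane. If a point is fixed by $\beta$ or $\rho$, join it to the corresponding puncture.

The resulting $1$-manifold $\Delta$ has one component for each orbit of the group generated by $\beta$ and $\rho$. A closed component contains two cycles of $\sigma_\lambda$, which are exchanged by $\rho$. Any other component is an arc between two punctures, and contains a single cycle, which is preserved by $\rho$. Hence the boundary $\gamma$ of a thin neighbourhood of $\Delta$ has $Z(\lambda)$ components. It is carried by a track depending only on $k$. This track has a trunk of weight $2N$ crossing the line, which ends below in a loop of weight $N$, and divides above into stems ending in loops of weights $\lambda_1,\dots,\lambda_k$. Each loop surrounds one puncture. Taking $k=5$, we see that (C) is $\cP$-hard on the sphere with six punctures.

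For (D), take $k=4$ and an index $i$ as in Theorem \ref{fourthm}. Split the trunk into two branches which pass on either side of a sixth puncture and then rejoin. Let $\gamma_1$ and $\gamma_2$ be the multicurves for which $2i$ and $2i+2$ strands, respectively, pass to the left of this puncture. Thus $\gamma_2$ is obtained from $\gamma_1$ by sliding the component $\delta$ of $\Delta$ through $i$ across the puncture, to a new position $\delta'$.

If $\delta$ is closed, then $\delta'$ can be drawn alongside it, disjoint from all of $\Delta$. So $\gamma_1$ and $\gamma_2$ have intersection number zero.

If $\delta$ is an arc, then $\delta'$ can be drawn so that $\delta\cup\delta'$ is a circle through two punctures, which separates the sixth puncture from the remaining three. So $\delta$ and $\delta'$ are not isotopic, and neither are the boundaries of their neighbourhoods. These two curves surround the same pair of punctures. If they were disjoint, they would bound an unpunctured annulus and be isotopic. Hence $\gamma_1$ and $\gamma_2$ have positive intersection number.

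The second case occurs exactly when $i$ and $N-1-i$ lie in one cycle. Since $\cP$ is closed under complement, Theorem \ref{fourthm} shows that (D) is $\cP$-hard on the sphere with six punctures.

To pass to genus $2$, lift to the double cover branched at the six punctures. This doubles intersection numbers, as one sees by lifting a hyperbolic orbifold metric (compare \cite{BH}). The lifted multicurves are carried by the lift of our track, with the bigons over its five loops collapsed. Finally, a closed surface of genus at least $3$ contains a six-holed sphere as an essential subsurface, and the inclusion preserves intersection numbers. Together with Theorem \ref{inP}, this gives the result announced at the start.

\begin{theorem}\label{main}
Let $\Sigma$ be a fixed closed orientable surface of genus at least $2$, or the sphere with six punctures. Then questions {\rm(C)} and {\rm(D)} on $\Sigma$ are $\cP$-complete under logarithmic space many-one reductions.
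\end{theorem}

\section{Conclusions and questions}

By the index formula of \cite{DK}, Theorem \ref{fivethm} also says that it is $\cP$-complete to recognize the Frobenius algebras (those of index zero) among the parabolic subalgebras of $\mathfrak{sl}_N$ with five blocks. Theorem \ref{main} shows that a formula for the intersection number in genus $2$, by finitely many polynomials on regions defined by polynomial inequalities, would place all of $\cP$ in logarithmic space. Like every consequence of $\cP$-completeness, these obstructions to formulas depend on complexity classes being distinct.

Our argument says nothing about the gcd itself. A conditional instruction needs parallel leaves of different lengths, and a torus has none. It also leaves open the complexity of deciding whether $Z(\lambda_1,\dots,\lambda_4)=1$, the one case between (\ref{gcd}) and Theorem \ref{fivethm}. The surfaces there have a single branch point, so there is no second one to slide. The same difficulty arises for connectivity on the sphere with five punctures and the torus with two.

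\end{document}
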